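\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newenvironment{introthm}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\DD}{\mathfrak D}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
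\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\per}{per}

\title[Picard groups of log symplectic manifolds and Poisson surfaces]{Picard groups of log symplectic manifolds and complex Poisson surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify log symplectic manifolds with compact normal crossing divisor up to Morita equivalence and compute their Picard groups, in every dimension and in both the holomorphic and the smooth category. We also determine all holomorphic Morita equivalences between complex surfaces with nonzero Poisson structures, whatever the singularities of their anticanonical curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Morita equivalence, as defined by Xu \cite{Xu}, compares two Poisson manifolds by means of a bimodule over their symplectic groupoids. The self-equivalences of a Poisson manifold make up its \emph{Picard group} \cite{BW,BF}. When the rank of the Poisson structure varies, it is hard to decide whether two manifolds are equivalent, and hard to compute this group. Both problems were solved for b-symplectic surfaces in \cite{BR,BW,RS}. Villatoro \cite{V} then solved them for stable b-symplectic manifolds, which are real and degenerate along disjoint symplectic mapping tori.

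The holomorphic versions of these problems have a further motivation. Bischoff, Gualtieri and Zabzine \cite{BGZ} showed that a generalized K\"ahler structure of symplectic type consists of a holomorphic Morita equivalence and a positive brane bisection. In their description the Morita equivalence takes the place of the K\"ahler class. We know of no earlier Morita classification of holomorphic Poisson structures of nonconstant rank.

In this paper we solve both problems for two classes. The first consists of the \emph{log symplectic manifolds}, over $\K=\C$ or $\R$, whose Poisson structure degenerates along a compact normal crossing divisor $D$. The second consists of \emph{all} complex surfaces with a nonzero Poisson structure.

To a log symplectic manifold $M$ we attach a \emph{discrete presentation} $\DD(M)$, borrowing the name from \cite{V}. Its topological part is a category $\E$ of exit paths, which records the fundamental groups of the strata and the way they fit together, along with the meridians of $D$. Its numerical part consists of the biresidues of the symplectic form and the periods of its residue. The Picard group is computed from these data as follows.

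\begin{introthm}{thm:pic}
Let $M$ be a log symplectic manifold over $\K$ whose divisor is compact and has $N$ components. There is an exact sequence
\[ Z(\E)\xrightarrow{\ \per\ }\K^N\longrightarrow\Pic(M)\longrightarrow\Out(M)\longrightarrow 1 . \]
\end{introthm}

Here $Z(\E)$ is the group of automorphisms of the identity functor of $\E$, and $\per$ takes periods of the residue. The group $\Out(M)$ consists of the isomorphism classes of self-equivalences of $\E$ which preserve meridians, biresidues and periods. The sequence is a consequence of a complete description of the bimodules.

\begin{introthm}{thm:class}
Let $M_1$ and $M_2$ be log symplectic manifolds over $\K$ with compact divisors. They are Morita equivalent if and only if $\DD(M_1)$ and $\DD(M_2)$ are equivalent. More precisely, isomorphism classes of Morita equivalences correspond bijectively to isomorphism classes of equivalences $\DD(M_1)\to\DD(M_2)$, compatibly with composition.
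\end{introthm}

The dimensions of $M_1$ and $M_2$ may differ, and no orientability or stability is assumed. In particular, holomorphic Morita equivalence in this class is a matter of fundamental groups and periods alone.

On a complex surface the degeneracy divisor may be singular or nonreduced, and its analytic type becomes an invariant. We show that there is no other analytic invariant except the residue.

\begin{introthm}{thm:surf}
Let $X_1$ and $X_2$ be complex surfaces with nonzero Poisson structures. Isomorphism classes of Morita equivalences between them correspond bijectively to homotopy classes of gluing data $(\phi,\kappa,\Psi)$, compatibly with composition.
\end{introthm}

In a gluing datum, $\phi$ is a residue preserving isomorphism of the anticanonical curves, $\kappa$ is a suitable \emph{continuous} extension of $\phi$ to a neighbourhood, and $\Psi$ is an equivalence between the fundamental groupoids of the complements which extends $\kappa$. These theorems are effective in examples. For instance, a del Pezzo surface of degree $d\le 7$ with a smooth anticanonical curve has Picard group $\C\times(\Z/d)^2$, and its Morita class is determined by $d$ and the period lattice of the residue. We do not treat singularities worse than normal crossings in higher dimension, and we do not determine which presentations occur.

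Several ingredients come from earlier work. Graphs of fundamental groups were used for smooth divisors by Gualtieri and Li \cite{GL} and in \cite{V}, and by Bischoff \cite{Bi} for the holomorphic log tangent bundle. Symplectic groupoids were built by blowing up in \cite{GL,LR}, starting from the stretched products of \cite{Me,Mo}. For Poisson surfaces and their Hilbert schemes, symplectic groupoids were constructed by Matviichuk, Pym and Schedler \cite{MPS}. Exit paths are due to MacPherson and were developed in \cite{Tr,Wo}. Our use of a universal space of local models is suggested by Olsson's approach to logarithmic geometry \cite{Ol}.

Sections \ref{sec:log} and \ref{sec:pic} contain background, and Section \ref{sec:strategy} explains the method. Discrete presentations are introduced in Section \ref{sec:pres}. The first two theorems are proved in Section \ref{sec:main} and the third in Section \ref{sec:surf}. Section \ref{sec:ex} treats toric varieties, rational surfaces and other examples, and compares the results with \cite{V}.

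\section{Log symplectic structures}\label{sec:log}

We call a map or a form \emph{regular} if it is smooth ($\K=\R$) or holomorphic ($\K=\C$). Poisson manifolds are connected, Hausdorff and second countable. Groupoids and bimodules need not be Hausdorff, and auxiliary manifolds need be neither Hausdorff nor second countable. We write $\Pi(X)$ for the fundamental groupoid of $X$.

A closed subset $D\subset X$ is a \emph{normal crossing divisor} if every point $p$ is the centre of \emph{adapted coordinates} $(x_1,\dots,x_k,y)$, in which $D=\{x_1\cdots x_k=0\}$. The number $k$ is the \emph{depth} of $p$, and the germs $\{x_i=0\}$ form the set $\Br(p)$ of \emph{branches} at $p$. The pairs $(p,b)$ with $b\in\Br(p)$ form a manifold $\widetilde D$, which has its own normal crossing divisor. By a \emph{component} of $D$ we mean a connected component of $\widetilde D$.

A regular map $f:X\to Y$ is \emph{strict} if $f^{-1}(D_Y)=D_X$ and the functions $x_1,\dots,x_k$ of adapted coordinates on $Y$ pull back to those of adapted coordinates on $X$. A submersion is strict when its source is given the pulled back divisor.

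The log tangent bundle $A$ has the local frame $x_i\partial_{x_i},\partial_{y_j}$. For $b=\{x_i=0\}\in\Br(p)$, the vector $e_b=x_i\partial_{x_i}\in A_p$ does not depend on the coordinates. A closed log $2$-form $\omega$ has a \emph{residue} $\alpha=\omega(e_b,\cdot)$, which is a closed log $1$-form on $\widetilde D$. Writing $\omega$ in the dual frame shows that $\omega$ is regular if and only if $\alpha=0$. The \emph{biresidues} $B_{bc}=\omega(e_b,e_c)$ are locally constant along the intersection of the two branches, and locally
\begin{equation}\label{eq:res}
\alpha|_{x_i=0}=\sum_{j\ne i}B_{ij}\frac{dx_j}{x_j}+dg_i\qquad\text{with $g_i$ regular.}
\end{equation}

\begin{definition}
A Poisson structure $\pi$ on a manifold $M$ of dimension $2n$ is \emph{log symplectic} if the coefficient of $\pi^n$ is locally a unit times $x_1\cdots x_k$, for suitable coordinates.
\end{definition}

Normal crossings are thus part of our definition. Hamiltonian vector fields preserve $\pi^n$, so they are tangent to every branch of its zero set $D$. Hence $\pi$ is a section of $\wedge^2A$, and it is nondegenerate as such. Its inverse $\omega$ is a closed nondegenerate log $2$-form. When $\K=\R$ and $D$ is smooth we recover b-symplectic structures. Complex examples include toric varieties with a nondegenerate invariant Poisson structure, and Poisson surfaces whose anticanonical curve is reduced and has at worst nodes.

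\section{Picard groups}\label{sec:pic}

Every Poisson manifold $M$ in this paper is symplectic on a dense open set $U=M\setminus D$, where we write $\omega=\pi^{-1}$. Such a manifold has a unique symplectic groupoid $\Sigma(M)$ with $1$-connected source fibres; see \cite{CF}, and \cite{LSX} for the holomorphic case.

Let $\G_i\rightrightarrows M_i$ be symplectic groupoids. A \emph{$(\G_2,\G_1)$-bimodule} is a symplectic manifold $(Q,\Omega)$ with surjective submersions $J_i:Q\to M_i$ and commuting principal actions of the $\G_i$, for which $\Omega$ is multiplicative. We use the following standard facts \cite{Xu,BW,BGZ}. The map $J_2$ is Poisson, the map $J_1$ is anti-Poisson, and their fibres are symplectic orthogonals of each other. The actions are generated by the Hamiltonian vector fields of functions pulled back from the $M_i$.

A \emph{Morita equivalence} from $M_1$ to $M_2$ is a $(\Sigma(M_2),\Sigma(M_1))$-bimodule. The fibres of both its maps are $1$-connected. The isomorphism classes of self-equivalences of $M$ form the group $\Pic(M)$ under tensor product. For $\K=\C$ all these objects are holomorphic.

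\begin{lemma}\label{lem:bim}
Let $\G_i$ be source connected symplectic groupoids integrating $M_i$.
\begin{enumerate}[(a)]
\item In a $(\G_2,\G_1)$-bimodule we have $J_1^{-1}(U_1)=J_2^{-1}(U_2)$, and on this set
\begin{equation}\label{eq:Omega}
\Omega=J_2^*\omega_2-J_1^*\omega_1 .
\end{equation}
\item A Lie groupoid or principal bibundle with a symplectic form given by \eqref{eq:Omega} is a symplectic groupoid or a bimodule, respectively.
\item Let $Q$ be a Morita equivalence, $Q'$ a $(\G_2,\G_1)$-bimodule, and $g:Q\to Q'$ a regular map commuting with $J_1$ and $J_2$. Then $g$ is a local symplectomorphism and a universal covering on each fibre of $J_1$ and of $J_2$. If $\G_i=\Sigma(M_i)$, it is an isomorphism of bimodules.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $\pi_i$ is nondegenerate at $J_i(q)$ exactly when the two fibres through $q$ are transverse. In that case $T_qQ$ is the orthogonal sum of their tangent spaces, which gives \eqref{eq:Omega}.

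(b) The required identities hold on a dense open set, and hence everywhere.

(c) By (a) and density, $g$ preserves the symplectic forms. Both manifolds have dimension $\dim M_1+\dim M_2$, so $g$ is a local symplectomorphism. It relates the Hamiltonian vector fields which generate the actions, and is therefore equivariant along $\Sigma(M_i)\to\G_i$. By principality, $g$ is identified on each fibre with the map $\Sigma(M_i)\to\G_i$ on a source fibre.
\end{proof}

We also need the following familiar fact for manifolds that may not be Hausdorff.

\begin{lemma}\label{lem:pi1}
A surjective submersion $f:X\to Y$ with $1$-connected fibres induces an equivalence $\Pi(X)\to\Pi(Y)$.
\end{lemma}

\begin{proof}
A covering $C\to X$ is trivial on each fibre. Let $C_y$ be its set of sections over $f^{-1}(y)$. A local section $s$ of $f$ identifies $\bigsqcup_y C_y$ with $s^*C$. Two such identifications differ by transport along paths in the fibres. This transport is continuous, because a path in one fibre extends, through a finite chain of submersion charts, to a family of paths in the nearby fibres. So $C$ descends to a covering of $Y$. Maps of coverings descend too, since the fibres are connected. Thus $f^*$ is an equivalence between the categories of coverings.
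\end{proof}

\section{Strategy of the proof}\label{sec:strategy}

Formula \eqref{eq:Omega} says that the poles of $\omega_1$ and $\omega_2$ cancel on a bimodule. We isolate this property.

\begin{definition}
A \emph{correspondence} from $M_1$ to $M_2$ is a manifold $X$ with regular submersions $f_i:X\to M_i$ such that $f_1^{-1}(D_1)=f_2^{-1}(D_2)$ and $f_2^*\omega_2-f_1^*\omega_1$ extends regularly to $X$. A \emph{morphism} of correspondences is a regular map commuting with $f_1$ and $f_2$.
\end{definition}

We shall obtain bimodules as universal correspondences. For log symplectic manifolds there are three steps.
\begin{enumerate}
\item[Step 1.] Given an equivalence $F$ of discrete presentations, construct a terminal object $Q_F$ among the correspondences which realize $F$.
\item[Step 2.] Show that the fibres of $Q_F$ are $1$-connected. This is the only place where compactness is used.
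\item[Step 3.] Deduce from the universal property that $Q_F$ is a Morita equivalence, and that every Morita equivalence is of this form.
\end{enumerate}
For surfaces, a universal correspondence is attached to an isomorphism of curves, and the Morita equivalences are its fibrewise universal covers.

In both cases the terminal object is built locally. Suppose that all objects of our category map canonically to a space $Y$. Suppose also that $Y$ is covered by open sets $V$ such that the objects lying over $V$ have a terminal object $Q_V$. Then the part of $Q_V$ over $V\cap V'$ is terminal over $V\cap V'$. So the $Q_V$ are canonically identified over intersections, the identifications satisfy the cocycle condition, and the union is terminal. We refer to this as \emph{gluing by uniqueness}.

\section{Discrete presentations}\label{sec:pres}

In this section $X$ is a manifold with a normal crossing divisor $D$.

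\subsection{Exit paths}

If $\K=\R$, put $\widehat X=X$. If $\K=\C$, let $\widehat X$ be the real oriented blow-up along the branches of $D$. Its points are points of $X$ together with a real ray in the normal line of each branch, and polar coordinates $(r_i,\theta_i)$ for the $x_i$ make it a manifold with corners. A strict map $X\to Y$ induces a map $\widehat X\to\widehat Y$, and $\widehat X=X\times_Y\widehat Y$. Points of $\widehat X$ inherit a depth and a set of branches. The \emph{strata} of $\widehat X$ are the connected components of the sets of constant depth.

A \emph{box} centred at $p\in\widehat X$ is a neighbourhood which is a product of intervals in adapted real or polar coordinates centred at $p$. Its strata are convex. Ordered by inclusion of their closures, they form a poset $\St(p)$ which does not depend on the box. If $p$ has depth $k$, then $\St(p)$ is the $k$-th power of $\{->0<+\}$ for $\K=\R$, and of $\{0<+\}$ for $\K=\C$.

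An \emph{exit path} is a path in $\widehat X$ along which the depth never increases. The category $\E(X)$ has the points of $\widehat X$ as objects. Its morphisms are exit paths, modulo homotopies through exit paths with fixed endpoints. Its isomorphisms form the fundamental groupoid of the disjoint union of the strata.

\begin{lemma}\label{lem:exit}
Fix a box centred at $p$. For each $\sigma\in\St(p)$ choose a point $p_\sigma\in\sigma$ and let $\epsilon_\sigma$ be the straight path from $p$ to $p_\sigma$. Then every morphism $p\to q$ in $\E(X)$ is $\delta\circ\epsilon_\sigma$ for a unique $\sigma$ and a unique isomorphism $\delta:p_\sigma\to q$.
\end{lemma}

\begin{proof}
Along an exit path in a box, a coordinate $x_i$ or $r_i$ which is nonzero remains nonzero. Linear interpolation therefore shows that two exit paths in a box with the same endpoints are homotopic. In particular, within a box, a path of constant depth followed by a short exit can be replaced by a short exit followed by a path of constant depth. To obtain the factorization, cut an exit path into pieces lying in boxes and use this move to bring all the exits to the start.

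For uniqueness, let $X^\flat$ be the space of pairs $(x,\sigma)$ with $\sigma\in\St(x)$. We topologize it so that the part over a box is the disjoint union of the closures of the strata of that box. It is a manifold with corners whose interior is the disjoint union of the strata of $\widehat X$. The inclusion of the interior is an equivalence on fundamental groupoids.

An exit path in a box which ends in the closure of a stratum lies entirely in that closure. Working backwards through boxes, we see that exit paths ending at $q$, and homotopies between them, lift uniquely to $X^\flat$ so as to end at the interior point $q$. The lift of $\delta\circ\epsilon_\sigma$ starts at $(p,\sigma)$, and its homotopy class determines $\delta$.
\end{proof}

Consider the category $p/\E(X)$ of morphisms out of $p$. Each of its objects is isomorphic to a unique $\epsilon_\sigma$. Applying the lemma at $p_\sigma$ and then at $p$, we find exactly one morphism $\epsilon_\sigma\to\epsilon_{\sigma'}$ if $\sigma\le\sigma'$, and none otherwise. Hence
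\begin{equation}\label{eq:under}
p/\E(X)\simeq\St(p).
\end{equation}
In particular, every morphism of $\E(X)$ is an epimorphism.

The set $\Br(p)$ can be recovered from the atoms of $\St(p)$. For $\K=\C$ each branch corresponds to an atom. For $\K=\R$ it corresponds to a pair of atoms with no common upper bound. A morphism $p\to q$ identifies $\St(q)$ with the set of elements above some $\sigma\in\St(p)$, and so identifies $\Br(q)$ with a subset of $\Br(p)$.

Call a functor $\Phi:\E(X)\to\E(Y)$ \emph{strict} if it induces equivalences $p/\E(X)\to\Phi p/\E(Y)$ for all $p$. Equivalences of categories are strict, and so are the functors induced by strict maps. By \eqref{eq:under}, a strict functor gives bijections $\St(p)\cong\St(\Phi p)$ and $\Br(p)\cong\Br(\Phi p)$. They are compatible with morphisms and with natural isomorphisms of functors, and we suppress them from the notation.

For $\K=\C$ and $b\in\Br(p)$, the \emph{meridian} $m_b\in\Aut(p)$ is the loop which rotates the ray normal to $b$ once in the positive direction. For $\K=\R$ we put $m_b=\id$. Isomorphisms conjugate meridians to the corresponding meridians.

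The next lemma shows that natural isomorphisms are local objects. By an \emph{adapted polydisc} we mean a product of intervals or discs in adapted coordinates on $X$, containing the centre of the coordinates.

\begin{lemma}\label{lem:local}
Let $G,G':\E(X)\to\E(Y)$ be strict functors which preserve meridians. The natural isomorphisms $G\to G'$ over the categories $\E(V)$, for $V\subset X$ open, form a sheaf on $X$. Let $V$ be an adapted polydisc and let $p\in\widehat V$ have maximal depth. Then evaluation at $p$ identifies the sections over $V$ with the isomorphisms $Gp\to G'p$ which induce the identity on $\St(p)$.
\end{lemma}

\begin{proof}
The sheaf property holds because paths can be subdivided.

Let $\eta_p:Gp\to G'p$ induce the identity on $\St(p)$. Every $q\in\widehat V$ receives a morphism $f:p\to q$ in $\E(V)$. By \eqref{eq:under} there is a unique isomorphism $\eta_q$ with
\[ \eta_q\circ G(f)=G'(f)\circ\eta_p. \]
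Any natural isomorphism extending $\eta_p$ must be given by this formula.

By Lemma \ref{lem:exit}, two choices of $f$ differ by a product of meridians at $p$. Since $\eta_pG(m_b)=G'(m_b)\eta_p$, the isomorphism $\eta_q$ does not depend on $f$. For $g:q\to q'$, the morphisms $\eta_{q'}G(g)$ and $G'(g)\eta_q$ agree after composition with the epimorphism $G(f)$. So $\eta$ is natural.
\end{proof}

\subsection{Presentations and their morphisms}

Suppose now that $X$ carries a closed log $2$-form with residue $\alpha$. Let $\widehat D$ be the space of pairs $(p,b)$ with $p\in\widehat X$ and $b\in\Br(p)$. For $b=\{x_i=0\}$, let $\T(p,b)$ be the set of germs at $p$ of primitives of \eqref{eq:res} of the form
\[ \sum_{j\neq i}B_{ij}\log x_j+\text{(a regular function on $b$)}. \]
Here $\log x_j$ means $\log|x_j|$ if $\K=\R$. If $\K=\C$, it means a branch of the logarithm defined near the ray given by $p$.

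The sets $\T(p,b)$ are torsors under the additive group $\K$, and they form a local system on $\widehat D$. Its holonomies are the \emph{periods} of $\alpha$. For a morphism $f:p\to q$ and $b\in\Br(q)$, continuation of primitives gives an isomorphism $\T(f):\T(p,b)\to\T(q,b)$.

\begin{definition}
The \emph{discrete presentation} of $X$ is $\DD(X)=(\E(X),m,B,\T)$.

A \emph{morphism} $F=(\Phi,\tau):\DD(X)\to\DD(Y)$ consists of a strict functor $\Phi$ which preserves meridians and biresidues, and of isomorphisms of torsors $\tau:\T(p,b)\to\T(\Phi p,b)$ such that $\tau\circ\T(f)=\T(\Phi f)\circ\tau$ for all $f$. It is an \emph{equivalence} if $\Phi$ is an equivalence of categories.

An \emph{isomorphism} $(\Phi,\tau)\to(\Phi',\tau')$ is a natural isomorphism $\eta:\Phi\to\Phi'$ such that $\tau'=\T(\eta)\circ\tau$.
\end{definition}

All of the structure is transported by isomorphisms in $\E$, so an equivalence has an inverse up to isomorphism. A strict map $f$ which preserves residues induces a morphism $\DD(f)$.

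\begin{remark}
Up to equivalence, $\E(X)$ has one object for each stratum, with the fundamental group of the stratum as its automorphism group. A local system of torsors is determined by its holonomy. So a functor $\Phi$ admits some $\tau$ exactly when it preserves the periods. For a compact manifold, the presentation thus amounts to finitely many finitely presented groups, the maps and relations among them, and finitely many numbers.
\end{remark}

\begin{lemma}\label{lem:equiv}
Let $J:X\to M$ be a surjective submersion with $1$-connected fibres onto a log symplectic manifold. Give $X$ the pulled back divisor and form. Then $\DD(J)$ is an equivalence.
\end{lemma}

\begin{proof}
Over each stratum of $\widehat M$, the map $\widehat X\to\widehat M$ is a surjective submersion with $1$-connected fibres. By Lemma \ref{lem:pi1} the functor $\E(J)$ is an equivalence on the subcategories of isomorphisms. It is strict, so Lemma \ref{lem:exit} shows that it is fully faithful.
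\end{proof}

\section{Picard groups of log symplectic manifolds}\label{sec:main}

Throughout this section $M_1$ and $M_2$ are log symplectic manifolds with compact divisors, and $F=(\Phi,\tau):\DD(M_1)\to\DD(M_2)$ is an equivalence. On a correspondence $X$ the forms $f_1^*\omega_1$ and $f_2^*\omega_2$ have the same residue, so $\DD(X)$ is unambiguous.

\begin{definition}
An \emph{$F$-correspondence} is a correspondence $(X,f_1,f_2)$ together with an isomorphism $\eta:F\circ\DD(f_1)\to\DD(f_2)$. Morphisms of $F$-correspondences are required to pull $\eta$ back to $\eta$.
\end{definition}

\subsection{The universal correspondence}

\begin{proposition}\label{prop:terminal}
There is a terminal $F$-correspondence $(Q_F,J_1,J_2,\eta)$. The form $\Omega=J_2^*\omega_2-J_1^*\omega_1$ on $Q_F$ is symplectic.
\end{proposition}

\begin{proof}
We impose the conditions in the definition one at a time.

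\emph{Matching the divisors.} Let $R$ be the set of triples $(p_1,p_2,u)$, where $p_i\in M_i$ and $u$ consists of a bijection $\Br(p_1)\to\Br(p_2)$ and isomorphisms between the corresponding normal lines. Choose adapted coordinates $(x,y)$ on $M_1$ and $(x',y')$ on $M_2$ with the same number $k$ of branches. They give a chart $(x,y,u,y')$ on $R$, with $u_i\in\K^\times$, in which the projections are
\[ J_1=(x,y),\qquad J_2=(u_1x_1,\dots,u_kx_k,y'). \]
Where $x_i=0$, the number $u_i$ represents the isomorphism of normal lines.

Let $f_i:X\to M_i$ be submersions with $f_1^{-1}(D_1)=f_2^{-1}(D_2)$. After matching the branches, we have $f_2^*x_i'=u_i\,f_1^*x_i$ for unique regular units $u_i$. So there is a unique map $X\to R$ which is regular in every chart and commutes with the projections. Applied to the charts themselves, this shows that $R$ is a manifold. It is terminal among such triples $(X,f_1,f_2)$, and the map $X\to R$ is strict.

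\emph{Matching the exit paths.} By Lemma \ref{lem:local}, the natural isomorphisms $\Phi\circ\E(J_1)\to\E(J_2)$ form a sheaf on $R$. Let $P\to R$ be its \'etale space, which is again a manifold. The same lemma shows that pulling back along a strict map $X\to R$ is bijective on stalks. Thus natural isomorphisms $\eta:\Phi\circ\E(f_1)\to\E(f_2)$ on $X$ are the same as lifts of $X\to R$ to $P$. In other words, $P$ is terminal among quadruples $(X,f_1,f_2,\eta)$, with no condition on the residues.

\emph{Matching the residues.} Take such a quadruple and a point $(q,b)\in\widehat D_X$. Choose $H_1\in\T(f_1q,b)$ and put $H_2=\T(\eta_q)\tau(H_1)\in\T(f_2q,b)$. Define
\[ h=f_2^*H_2-f_1^*H_1 . \]
This germ does not depend on $H_1$. The functor $\Phi$ preserves biresidues, and $\log x_j'-\log x_j$ is a logarithm of the unit $u_j$. So $h$ is the germ of a regular function on the branch $b$.

By naturality of $\tau$ and $\eta$, these germs fit together on $\widehat D_X$. The fibres of $\widehat D_X\to\widetilde D_X$ are connected, so the germs define a regular function $h$ on $\widetilde D_X$. It is compatible with pullback and satisfies
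\begin{equation}\label{eq:dh}
dh=f_2^*\alpha_2-f_1^*\alpha_1 .
\end{equation}
It follows that the quadruple is an $F$-correspondence if and only if $h=0$.

Now consider the function $h$ for $P$, and write $h_b$ for its restriction to a branch $b$. The fibres of $J_1:P\to M_1$ have the frame $u_i\partial_{u_i},\partial_{y'_j}$, which $J_2$ maps to the frame $x_i'\partial_{x_i'},\partial_{y_j'}$ of $A_2$. So the tangent bundle of a fibre is $J_2^*A_2$. On a fibre contained in $b$, equation \eqref{eq:dh} becomes
\begin{equation}\label{eq:moment}
dh_b=\omega_2(e_b,\cdot).
\end{equation}
As $\omega_2$ is nondegenerate, these covectors are linearly independent. By symmetry, the $dh_b$ are also independent along the fibres of $J_2$.

Take a small neighbourhood $V$ of a point of $P$ of depth $k$, and extend $h|_{x_i=0}$ to a regular function $h_i$ on $V$. By the independence just proved, we may assume that $V$ has coordinates of the form $(x,y,h_1,\dots,h_k,w)$. Put
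\[ Q_V=\{(z,t)\in V\times\K^k:\ h_i(z)=t_ix_i(z)\text{ for all }i\}. \]
Then $(x,y,t,w)$ are coordinates on $Q_V$, so $Q_V$ is a manifold and $J_1$ is a submersion on it. The same argument applies to $J_2$, with $x_i'$ and $t_i/u_i$ in place of $x_i$ and $t_i$. The function $h$ pulls back to zero, so $Q_V$ is an $F$-correspondence.

On any $F$-correspondence lying over $V$, the function $h_i$ vanishes on $\{x_i=0\}$. It is therefore $t_ix_i$ for a unique regular function $t_i$. Hence $Q_V$ is terminal over $V$, and we obtain $Q_F$ by gluing by uniqueness.

Finally, the top power of $\Omega$ is a nonzero constant times the product of the top powers of $J_1^*\omega_1$ and $J_2^*\omega_2$. On $V$ this is a volume form divided by $x_1\cdots x_k$. The map $Q_V\to V$, given by $h_i=t_ix_i$, has Jacobian $x_1\cdots x_k$. So the top power of $\Omega$ on $Q_V$ is a volume form.
\end{proof}

\subsection{The fibres}

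\begin{proposition}\label{prop:fibres}
The fibres of $J_1:Q_F\to M_1$ are nonempty, Hausdorff and $1$-connected.
\end{proposition}

\begin{proof}
Let $p\in M_1$ have depth $k$, and let $R_p$ and $P_p$ be the fibres of $R$ and $P$ over $p$. Fix $\hat p\in\widehat M_1$ over $p$. By Lemma \ref{lem:local}, $P_p$ is a covering space of a union of components of $R_p$. Its points are the triples $(p_2,u,\delta)$, where $\delta:\Phi\hat p\to u(\hat p)$ is an isomorphism in $\E(M_2)$ inducing the same map on $\St(\hat p)$ as $u$.

The isomorphism $\delta$ is a point in the universal cover of the stratum of $\Phi\hat p$, and every point of that cover occurs. Given $\delta$, the point $p_2$, the matching of the branches, and the signs or arguments of the $u_i$ are all determined. The absolute values $|u_i|$ are arbitrary. Thus $P_p$ is a principal $(\R_{>0})^k$-bundle over a universal cover. It is nonempty, Hausdorff and $1$-connected. This finishes the proof if $k=0$.

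Suppose $k>0$ and consider $h=(h_b)_{b\in\Br(p)}:P_p\to\K^k$. The fibre of $Q_F$ over $p$ is a bundle of affine spaces over $h^{-1}(0)$, with fibre coordinates $t_i$. So it suffices to prove that $h$ is a trivial fibre bundle.

Choose a Euclidean or Hermitian metric on $A_2$ and pull it back to $TP_p=J_2^*A_2$. We claim that the resulting metric on $P_p$ is complete. A curve of finite length projects to a curve in the compact set $D_2$, and the projection converges. Take adapted coordinates at the limit point. For each branch not containing the curve, $\log x_j'$ has bounded variation, so $x_j'$ cannot tend to zero. Hence the limit has depth $k$. For each branch containing the curve, $\log u_i$ has bounded variation. So the curve converges in $R_p$, and therefore in the covering space $P_p$. This proves the claim.

Cover $D_2$ by finitely many compact subsets of adapted charts. In each chart the covectors $\omega_2(x_i'\partial_{x_i'},\cdot)$ are everywhere linearly independent. By \eqref{eq:moment}, the right inverse of $dh$ of least norm is therefore uniformly bounded on $P_p$. It lifts each $v\in\K^k$ to a bounded, and hence complete, vector field $Y_v$ with $dh(Y_v)=v$.

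The time one flows of the $Y_v$ show that $h$ is onto. They also give a diffeomorphism
\[ h^{-1}(0)\times\K^k\to P_p,\qquad (z,v)\mapsto\exp(Y_v)z, \]
whose inverse is $z\mapsto(\exp(-Y_{h(z)})z,h(z))$.
\end{proof}

\subsection{Classification of bimodules}

\begin{proposition}\label{prop:bimodule}
We have $Q_{\id}\cong\Sigma(M)$, and each $Q_F$ is a Morita equivalence. Moreover, $Q_{F'F}\cong Q_{F'}\otimes Q_F$.
\end{proposition}

\begin{proof}
The manifold $M$ is an $\id$-correspondence. Exchanging the two maps turns $F$-correspondences into $F^{-1}$-correspondences, so Proposition \ref{prop:fibres} applies to $J_2$ as well. The fibre product of an $F'$-correspondence and an $F$-correspondence is an $F'F$-correspondence, with the composite isomorphism. By terminality we obtain a unit, an inversion and products
\begin{equation}\label{eq:product}
Q_{F'}\times_{M_2}Q_F\to Q_{F'F}.
\end{equation}
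Each of the unit, inverse and associativity laws asserts that two morphisms into a terminal object are equal. So $Q_\id$ is a Lie groupoid, and the groupoids of $M_1$ and $M_2$ have commuting actions on $Q_F$.

The space $Q_F\times_{M_1}Q_F$ carries two isomorphisms $\eta,\eta'$ with a common source. The isomorphism $\eta'\eta^{-1}$ makes it an $\id$-correspondence of $M_2$. The resulting map to $Q_\id$ is a division map for the action, again by uniqueness. Hence this action is principal, and by symmetry so is the other.

By Lemma \ref{lem:bim}(b) and Propositions \ref{prop:terminal} and \ref{prop:fibres}, $Q_\id$ is a symplectic groupoid integrating $M$ with $1$-connected source fibres, and $Q_F$ is a Morita equivalence. By associativity, \eqref{eq:product} descends to the tensor product. There it is an isomorphism by Lemma \ref{lem:bim}(c).
\end{proof}

\begin{theorem}\label{thm:class}
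Let $M_1$ and $M_2$ be log symplectic manifolds over $\K$ with compact divisors. The assignment $F\mapsto Q_F$ is a bijection from isomorphism classes of equivalences $\DD(M_1)\to\DD(M_2)$ to isomorphism classes of Morita equivalences, compatible with composition. In particular, $M_1$ and $M_2$ are Morita equivalent if and only if their discrete presentations are equivalent.
\end{theorem}

\begin{proof}
An isomorphism $F\to F'$ identifies $F$-correspondences with $F'$-correspondences, so the assignment is well defined. It respects composition by Proposition \ref{prop:bimodule}.

Let $Q$ be a Morita equivalence. It is a correspondence by Lemma \ref{lem:bim}(a), and both $\DD(J_i)$ are equivalences by Lemma \ref{lem:equiv}. Hence there is an equivalence $F$ with $F\circ\DD(J_1)\cong\DD(J_2)$. Up to isomorphism, $F$ is uniquely determined by the isomorphism class of $Q$, which proves injectivity. A choice of the isomorphism makes $Q$ an $F$-correspondence and gives a map $Q\to Q_F$. This map is an isomorphism of bimodules by Lemma \ref{lem:bim}(c).
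\end{proof}

\subsection{The Picard group}

Let $\E=\E(M)$ and suppose that $D$ has $N$ components. Let $\Out(M)$ be the group of isomorphism classes of self-equivalences of $\E$ which preserve meridians, biresidues and periods. Let $Z(\E)$ be the group of natural automorphisms of the identity functor.

An element $\zeta\in Z(\E)$ fixes every branch, so $\zeta_p$ acts on $\T(p,b)$ by a translation. This translation is the period of $\alpha$ along the loop $\zeta_p$. By naturality, it depends only on the component of $\widehat D$ containing $(p,b)$. The components of $\widehat D$ are those of $D$, so we obtain a homomorphism $\per:Z(\E)\to\K^N$.

\begin{theorem}\label{thm:pic}
Let $M$ be a log symplectic manifold over $\K$ whose divisor is compact and has $N$ components. Then $\Pic(M)$ is the group of isomorphism classes of self-equivalences of $\DD(M)$, and there is an exact sequence
\[ Z(\E)\xrightarrow{\ \per\ }\K^N\longrightarrow\Pic(M)\longrightarrow\Out(M)\longrightarrow 1 . \]
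\end{theorem}

\begin{proof}
The first statement is a case of Theorem \ref{thm:class}. Forgetting $\tau$ gives a surjection onto $\Out(M)$, whose kernel consists of the classes of the pairs $(\id,\tau)$. In such a pair $\tau$ is a translation which is locally constant on $\widehat D$, that is, an element of $\K^N$. The pair is isomorphic to the identity exactly when $\tau=\T(\zeta)$ for some $\zeta\in Z(\E)$.
\end{proof}

\section{Picard groups of complex Poisson surfaces}\label{sec:surf}

In this section $X$ is a complex surface with a nonzero Poisson structure $\pi$. Its zero locus $D$ is an anticanonical divisor, which we regard as a complex space that may be nonreduced. The complement $U$ is connected. Neither $X$ nor $D$ is assumed compact.

An isomorphism $\phi:D_1\to D_2$ \emph{preserves residues} if it is locally the restriction of a biholomorphism $\tilde\phi$ for which $\tilde\phi^*\omega_2-\omega_1$ is holomorphic. By adjunction, this means that $\phi$ matches the Poincar\'e residues of the $\omega_i$, which trivialize the dualizing sheaves of the curves.

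\subsection{The universal correspondence}

Fix a residue preserving $\phi$. A \emph{$\phi$-correspondence} is a manifold with holomorphic submersions $f_i$ to $X_i$ such that $f_1^{-1}(D_1)=f_2^{-1}(D_2)$ as complex subspaces, and $f_2=\phi\circ f_1$ on this subspace.

\begin{proposition}\label{prop:Rphi}
There is a terminal $\phi$-correspondence $R_\phi$. It is Hausdorff, and \eqref{eq:Omega} defines a symplectic form on it. Over $U_1$ it is $U_1\times U_2$. For $z\in D_1$, the fibre $J_1^{-1}(z)=J_2^{-1}(\phi(z))$ is $\C\times\C^\times$ if $D_1$ is smooth at $z$, and $\C^2$ otherwise. Finally, $R_\id$ is a source connected symplectic groupoid, and $R_\phi$ is a bimodule over these groupoids.
\end{proposition}

\begin{proof}
Use $\tilde\phi$ to identify coordinate balls in the two surfaces with a single ball $V$. Write $\omega_1=dz/f$, where $dz=dz_1\wedge dz_2$. For $(z,v)\in V\times\C^2$ put $z'=z+f(z)v$. Where $z'\in V$ we have
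\[ f(z')=u(z,v)f(z),\qquad u\equiv 1+df_z(v)\pmod f, \]
with $u$ holomorphic. Let $R_V$ be the open set where $z'\in V$ and $u\neq0$, with $J_1=z$ and $J_2=z'$. The involution $(z,v)\mapsto(z',-v/u)$ exchanges $J_1$ and $J_2$, so both are submersions. Thus $R_V$ is a $\phi$-correspondence.

On any $\phi$-correspondence over $V\times V$, the difference $f_2-f_1$ is uniquely divisible by $f\circ f_1$. The resulting function $u$ is a unit, because the two divisors agree. So $R_V$ is terminal over $V\times V$. These spaces and $U_1\times U_2$ glue by uniqueness. The result is Hausdorff, since it is Hausdorff over each of these open subsets of $X_1\times X_2$. The fibre over $z\in D_1$ is $\{v:1+df_z(v)\ne0\}$, as claimed.

Differentiating gives $dz'\equiv(1+df(v))\,dz\pmod f$, so $dz'/f(z')-dz/f(z)$ is holomorphic. Since $\phi$ preserves residues, $\Omega$ is holomorphic. Its square is a unit times
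\[ f^{-2}\,dz\wedge dz'=dz\wedge dv_1\wedge dv_2, \]
so $\Omega$ is symplectic. The groupoid structure and the principal actions follow from terminality, exactly as in Proposition \ref{prop:bimodule}.
\end{proof}

The groupoid $R_\id$ should be compared with the one attached in \cite{MPS} to the Hilbert scheme of one point. The fibres of $R_\phi$ over $D_1$ have contractible universal covers, and we exploit this through the next lemma.

\begin{lemma}\label{lem:sections}
Let $Q\to R_\phi$ be a local homeomorphism and $C\subset X_1$ a closed analytic subset.
\begin{enumerate}[(a)]
\item A continuous section of $J_1:Q\to X_1$ over $C$ extends to a neighbourhood of $C$. If two sections defined near $C$ are homotopic over $C$, they are homotopic near $C$.
\item If the fibres of $J_1:Q\to X_1$ over $C$ are contractible, there is a continuous section over $C$, unique up to homotopy.
\end{enumerate}
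\end{lemma}

\begin{proof}
Let $T$ be a metrizable space mapping to $X_1$. We claim that a lift to $Q$ over a closed subset of $T$ extends to a neighbourhood of that subset. The submersion $R_\phi\to X_1$ is a fibrewise neighbourhood retract of a trivial bundle $X_1\times\R^m$. By the Tietze theorem, the underlying lift to $R_\phi$ extends. The further lift to $Q$ is a section of a sheaf over a closed subset of a metrizable space, so it extends as well. This proves the claim, and (a) follows.

The claim also shows that $Q|_C\to C$ is a Serre microfibration: homotopies of discs can be lifted for a short time. A Serre microfibration with weakly contractible fibres is a Serre fibration \cite[Lemma 2.2]{We}. Since $C$ can be triangulated, (b) follows.
\end{proof}

\subsection{Classification of bimodules}

\begin{definition}
A \emph{gluing datum} from $X_1$ to $X_2$ consists of:
\begin{itemize}
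\item a residue preserving isomorphism $\phi:D_1\to D_2$;
\item a continuous section $\kappa$ of $J_1:R_\phi\to X_1$ over a neighbourhood $W$ of $D_1$;
\item an equivalence $\Psi:\Pi(U_1)\to\Pi(U_2)$ whose restriction to $\Pi(W\setminus D_1)$ is induced by $J_2\circ\kappa$.
\end{itemize}
Two data $(\phi,\kappa,\Psi)$ and $(\phi,\kappa',\Psi')$ are \emph{homotopic} if there are a homotopy of sections $\kappa_s$ from $\kappa$ to $\kappa'$ near $D_1$, and a natural isomorphism $\Psi\to\Psi'$ whose component at each $x\in U_1$ near $D_1$ is the path $s\mapsto J_2\kappa_s(x)$.
\end{definition}

In coordinates, $\kappa$ is a map $z\mapsto z+f(z)v(z)$ with $v$ continuous and $u\ne0$. Gluing data are composed by composing $\phi$ and $\Psi$, and by multiplying $\kappa'(J_2\kappa(x))$ with $\kappa(x)$.

\begin{theorem}\label{thm:surf}
Let $X_1$ and $X_2$ be complex surfaces with nonzero Poisson structures. Isomorphism classes of Morita equivalences between them correspond bijectively to homotopy classes of gluing data, compatibly with composition.
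\end{theorem}

\begin{proof}
\emph{From gluing data to bimodules.} Extend $\kappa$ to a possibly discontinuous section on all of $X_1$ by putting $\kappa(x)=(x,\Psi x)$ for $x\in U_1$. Let $Q$ be the set of homotopy classes of paths which lie in a fibre $J_1^{-1}(x)\subset R_\phi$ and start at $\kappa(x)$. It maps to $R_\phi$ by taking endpoints.

Over $W$ the section $\kappa$ is continuous, and a path in one fibre extends to a family of paths in the nearby fibres. This gives $Q$ the usual topology of a fibrewise universal cover, for which $Q\to R_\phi$ is a local homeomorphism. Over $U_1$ we make $Q$ a covering space of $U_1\times U_2$, by letting a pair of paths $(\gamma_1,\gamma_2)$ transport $c$ to $\gamma_2\circ c\circ\Psi(\gamma_1)^{-1}$. The two topologies agree over $W\setminus D_1$ by the condition on $\Psi$. We pull back the complex and symplectic structures from $R_\phi$.

By construction, each $J_1$-fibre of $Q$ is the universal cover of the corresponding fibre of $R_\phi$. The same holds for $J_2$. Indeed, over $D_2$ the fibres are those of $J_1$. Over a point of $U_2$ the fibre is a covering of $U_1$, which is $1$-connected because $\Psi$ is an equivalence.

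An arrow of $\Sigma(X_2)$ is a homotopy class of paths in a source fibre of $R_\id$, starting at a unit. Acting on a point of $R_\phi$, such a path traces out a path in a $J_1$-fibre, which lifts to $Q$. This defines an action of $\Sigma(X_2)$ which is free and transitive on the $J_1$-fibres. Lifts through a local homeomorphism vary continuously with parameters, so the action is holomorphic and principal. In the same way, $\Sigma(X_1)$ acts principally along the $J_2$-fibres. A pair of paths sweeps out a square in $R_\phi$, and the two orders of lifting give the same lift of this square. So the actions commute, and $Q$ is a Morita equivalence by Lemma \ref{lem:bim}(b).

\emph{From bimodules to gluing data.} Let $Q$ be a Morita equivalence. By \eqref{eq:Omega} the forms $J_i^*\omega_i$ have the same polar divisor
\[ E=J_1^{-1}(D_1)=J_2^{-1}(D_2). \]
The fibres of $J_1$ are spanned by the Hamiltonian vector fields of functions $J_2^*g$. Such a field sends $J_2^*g'$ to $J_2^*\{g,g'\}$, which lies in the ideal of $E$. Hence the restriction of $J_2^*g'$ to the complex space $E$ is constant in the fibre directions of $J_1$. The fibres are connected, so $J_2|_E=\phi\circ J_1|_E$ for a morphism $\phi:D_1\to D_2$. By symmetry, $\phi$ is invertible.

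Through each point of $Q$ there is a local holomorphic section $s$ of $J_1$ transverse to the fibres of $J_2$. Then $\tilde\phi=J_2\circ s$ is a local biholomorphism extending $\phi$, and $\tilde\phi^*\omega_2-\omega_1=s^*\Omega$ is holomorphic. So $\phi$ preserves residues, and $Q$ is a $\phi$-correspondence. By Lemma \ref{lem:bim}(c), the canonical map $Q\to R_\phi$ is a local biholomorphism and a universal covering on fibres.

Lemma \ref{lem:sections} gives a continuous section $\sigma$ of $J_1:Q\to X_1$ near $D_1$. Extend it arbitrarily to a set-theoretic section on $X_1$, and let $\kappa$ be its image in $R_\phi$. By Lemma \ref{lem:pi1}, both maps $\Pi(Q\setminus E)\to\Pi(U_i)$ are equivalences. The section $\sigma$ determines an inverse of the first, and we let $\Psi$ be its composite with the second.

Then $(\phi,\kappa,\Psi)$ is a gluing datum. Lifting paths from $\sigma$ identifies its bimodule with $Q$. Conversely, the bimodule of a gluing datum, with the section given by the constant paths, returns that datum.

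\emph{Homotopies and composition.} Two choices of $\sigma$ are homotopic near $D_1$ by Lemma \ref{lem:sections}. At every point of $U_1$ they are joined by a unique homotopy class of paths in the fibre. The images of these paths under $J_2$ form a natural isomorphism $\Psi\to\Psi'$, so the two gluing data are homotopic. Conversely, a homotopy of gluing data gives an isomorphism of bimodules by concatenation of paths.

Finally, sections $\sigma$ of $Q$ and $\sigma'$ of $Q'$ give the section $x\mapsto\sigma'(J_2\sigma(x))\otimes\sigma(x)$ of $Q'\otimes Q$. Its gluing datum is the composite one.
\end{proof}

\subsection{Simply connected complements}

Let $S\subset D$ be the singular set of the complex space $D$, which includes all of its multiple components. For compact surfaces, call $\phi:D_1\to D_2$ \emph{admissible} if it preserves residues and $K_{X_1}\cdot C=K_{X_2}\cdot\phi(C)$ for every irreducible component $C$. Write $\Aut_{\mathrm{adm}}(D)$ for the group of admissible automorphisms.

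\begin{corollary}\label{cor:sc}
Consider compact Poisson surfaces with $\pi\neq0$ and $U$ simply connected. Two such surfaces are Morita equivalent if and only if there is an admissible isomorphism between their anticanonical curves. For each such surface there is an exact sequence
\[ 0\longrightarrow H^1(D,S;\Z)\longrightarrow\Pic(X)\longrightarrow\Aut_{\mathrm{adm}}(D)\longrightarrow1 . \]
\end{corollary}

\begin{proof}
For every $\kappa$, the equivalence $\Psi$ exists and is unique up to a unique isomorphism. By Theorem \ref{thm:surf} and Lemma \ref{lem:sections}(a), we need only classify sections of $R_\phi$ over $D_1$ up to homotopy.

The function $u$ assigns to each point of $R_\phi$ over $D_1$ an isomorphism between the fibres of $\mathcal O(D_1)$ and $\phi^*\mathcal O(D_2)$. So the existence of a section forces $\phi$ to be admissible.

Conversely, let $\phi$ be admissible. Lemma \ref{lem:sections} gives a section near $S$, and hence an isomorphism of the two line bundles near $S$. After shrinking the neighbourhood, this extends continuously over $D_1$, because the degrees agree on each reduced component. Away from $S$ the fibres of $u$ are affine spaces. So the section extends over $D_1$ too.

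For $\phi=\id$, the function $u$ is multiplicative and equals $1$ over $S$. Thus $\kappa\mapsto[u\circ\kappa]$ is a homomorphism from homotopy classes of sections to
\[ [(D,S),(\C^\times,1)]=H^1(D,S;\Z). \]
Every class is represented by a function equal to $1$ near $S$. Such a function lifts to a section as above, so the homomorphism is onto.

If $[u\circ\kappa]=0$, then $u\circ\kappa$ has a continuous logarithm vanishing on $S$. This lifts $\kappa$ to the fibrewise universal cover $\Sigma(X)|_D$. There the lift is homotopic to the unit section by Lemma \ref{lem:sections}(b), so the homomorphism is injective.
\end{proof}

\section{Applications and examples}\label{sec:ex}

\subsection{b-Symplectic manifolds}

Let $\K=\R$ and let $D$ be smooth and two-sided. Then $\E$ is a graph of groups. Its vertex groups are the fundamental groups of the components of $M\setminus D$, and its edge groups are those of the components $D_i$. The periods are homomorphisms $\pi_1(D_i)\to\R$.

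Suppose that $D_i$ is a mapping torus with fibre $L_i$ and modular period $\rho_i$. Then $\pi_1(D_i)=\pi_1(L_i)\rtimes\Z$, and the period homomorphism is $\pm\rho_i$ times the projection to $\Z$. Its kernel, the action of a generator of $\Z$ on the kernel, and the images of that generator in the adjacent vertex groups make up the isotropy and holonomy data of \cite{V}.

For the sphere with one singular circle of period $\rho$ we find $Z(\E)=\Z$ and $\Out(M)=\Z/2$. So the Picard group is an extension of $\Z/2$ by $\R/\rho\Z$, in agreement with \cite{RS,V}.

\subsection{Toric varieties}

Let $M$ be a smooth compact toric variety of dimension $n$. Let $L$ be its lattice, $\Delta$ its fan, and $v_1,\dots,v_N\in L$ the primitive generators of the rays. An invariant log symplectic structure is a nondegenerate skew form $\omega$ on $L\otimes\C$. Morita equivalences of these varieties play a role in their quantization \cite{BG}.

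\begin{corollary}
Two such varieties are Morita equivalent if and only if there is an isomorphism of their fans which preserves $\omega$. Moreover,
\[ \Pic(M)\cong\big((\C^\times)^n\times\C^{N-n}\big)\rtimes\Aut(\Delta,\omega). \]
\end{corollary}

\begin{proof}
The space $\widehat M$ is the product of the nonnegative part of $M$ with the compact torus. By Lemma \ref{lem:exit}, $\E$ is equivalent to the product of the poset of faces with the one-object groupoid $L$. The meridians are the $v_i$.

The poset has a terminal object. So, up to isomorphism, an equivalence is a pair consisting of an isomorphism of posets and an isomorphism $g$ of lattices. It preserves meridians exactly when $g$ is an isomorphism of fans inducing the given map of posets.

The period of the $i$-th residue on $\gamma\in L$ is $2\pi\sqrt{-1}\,\omega(v_i,\gamma)$. The $v_i$ span $L$, so the periods are preserved exactly when $g$ preserves $\omega$. In that case the biresidues are preserved too. This proves the first statement and gives $\Out(M)=\Aut(\Delta,\omega)$.

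We have $Z(\E)=L$, and $\per$ extends to an injective linear map $L\otimes\C\to\C^N$. Hence $\C^N/\per(L)\cong(\C^\times)^n\times\C^{N-n}$. The sequence of Theorem \ref{thm:pic} is split by the toric automorphisms.
\end{proof}

\subsection{Rational surfaces}

Let $X$ be a rational Poisson surface which contains a $(-1)$-curve, and suppose that $D$ is reduced and irreducible. Put $d=K_X^2$. The group $\pi_1(U)$ is normally generated by a meridian. The $(-1)$-curve meets $D$ transversely in one point, so this meridian bounds a disc in $U$. Thus $U$ is simply connected.

\begin{corollary}
Suppose that $D$ is smooth, and let $\Lambda\subset\C$ be the period lattice of the residue. Among these surfaces, the pair $(d,\Lambda)$ is a complete Morita invariant. Moreover,
\[ \Pic(X)\cong\begin{cases}\C\times(\Z/d)^2&\text{if }d\neq0,\\ \C/\Lambda\times\Z^2&\text{if }d=0.\end{cases} \]
\end{corollary}

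\begin{proof}
The curve with its residue is $(\C/\Lambda,dw)$, so the first statement follows from Corollary \ref{cor:sc}.

Up to equivalence, $\E$ has a terminal object and one other object. The automorphism group $H$ of the latter is the fundamental group of a circle bundle of degree $d$ over $D$. It is a central extension of $\Lambda$ by the group $\Z$ generated by the meridian, and the period homomorphism is the projection to $\Lambda$.

The automorphisms of $H$ which preserve the meridian and the periods form the group $\Hom(\Lambda,\Z)$. Conjugation by a lift of $\gamma\in\Lambda$ is the element $d\langle\gamma,\cdot\rangle$, where $\langle\,,\rangle$ is the intersection form with a suitable sign. The isomorphism $\tau$ is a translation in $\C$. Theorem \ref{thm:pic} now gives
\[ \Pic(X)\cong\big(\C\oplus\Hom(\Lambda,\Z)\big)\big/\{(\gamma,d\langle\gamma,\cdot\rangle):\gamma\in\Lambda\}. \]
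For $d=0$ this is the stated group. For $d\ne0$ it is an abelian extension of $(\Z/d)^2$ by the divisible group $\C$, so it splits.
\end{proof}

In particular, when $X$ is a blow-up of the plane at points of a smooth cubic, the positions of the points have no effect on its Morita class.

\begin{example}[The plane with a smooth cubic]
Here $d=9$, and $\pi_1(U)=\Z/3$ is generated by the meridian. The computation above applies, except that the automorphism of $H$ must also preserve the map $H\to\Z/3$. This replaces $\Hom(\Lambda,\Z)$ by $3\Hom(\Lambda,\Z)$. So $\Pic(\PP^2)\cong\C\times(\Z/3)^2$.
\end{example}

\begin{example}[A cuspidal curve]
Let $X$ be as at the start of this subsection, with $D$ a cuspidal curve. Then $H^1(D,S;\Z)=0$. The smooth part of $D$ is an affine line, on which the residue is $dw$ for a suitable coordinate $w$. The admissible automorphisms are the translations. By Corollary \ref{cor:sc}, $\Pic(X)\cong\C$, and two such surfaces are Morita equivalent if and only if they have the same $K_X^2$.
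\end{example}

\begin{example}[A triple line]
The structure $\partial_{z_1}\wedge\partial_{z_2}$ on $\C^2$ extends to $\PP^2$ and vanishes to order three along the line at infinity. Here $S=D$. So $\Pic(\PP^2)$ is the group of residue preserving automorphisms of the triple line.
\end{example}

\subsection{Dense periods}

The image of $\per$ need not be discrete. Let $M=\PP^1\times\C^3/\Lambda$ for a cocompact lattice $\Lambda$, and let
\[ \omega=\frac{dz}{z}\wedge dw_1+dw_2\wedge dw_3 . \]
The divisor has two components, and $Z(\E)=\Z\oplus\Lambda$. The period map sends $(k,\gamma)$ to $(w_1(\gamma),-w_1(\gamma))$. For a generic lattice, $w_1(\Lambda)$ is dense in $\C$. The subgroup $\C^2/\per(Z(\E))$ of $\Pic(M)$ is then not Hausdorff in the quotient topology, although $M$ is a compact K\"ahler manifold.

\end{document}
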